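\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}{\operatorname{fl}}
\allowdisplaybreaks

\begin{document}

\title[Boundary regularity in nonlocal capillarity]{Boundary regularity and Young's law\\ in anisotropic nonlocal capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimizers of a nonlocal capillarity energy with two anisotropic kernels, of orders $s_1$ and $s_2$. We establish the nonlocal Young's law with no a priori regularity of the droplet, and we treat every value of the adhesion coefficient.

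Above an explicit threshold the free surface does not reach the container, and at the threshold the contact angle is $0$ or $\pi$. Below it, the law holds outside a set of vanishing $\mathcal H^{n-2-s_1}$-measure, which is empty in the plane. For H\"older data the free surface is $C^{1,\alpha}$ up to the container outside the same set. This solves a problem of Dipierro, Maggi and Valdinoci. For homogeneous kernels with $s_2<s_1$ and nonzero adhesion, the optimal exponent is $\alpha=s_1-s_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Classical capillarity theory predicts that a droplet meets its container at an angle $\vartheta$ with $\cos(\pi-\vartheta)=\sigma$, where $\sigma$ is the relative adhesion coefficient. For a smooth equilibrium, this law of Young follows from a first variation. For an energy minimizer, whose smoothness is not known in advance, it is a theorem of regularity theory. It is due to Taylor~\cite{Tay} in dimension three, and to De Philippis and Maggi~\cite{DPM15,DPM17} in all dimensions and for anisotropic energies.

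Maggi and Valdinoci~\cite{MV} introduced a capillarity model based on the fractional perimeter of~\cite{CRS} and found the corresponding Young's law. De Luca, Dipierro and Valdinoci~\cite{DDV} extended the law to two anisotropic kernels of different orders. Both works \emph{assume} that the free surface is $C^{1,\alpha}$ up to the contact point, with $\alpha$ larger than the order of the kernel.

For the standard fractional kernel, Dipierro, Maggi and Valdinoci~\cite{DMV} proved that blow-ups at contact points are cones, and classified these cones in the plane. They posed the problem of finding a boundary regularity criterion, and thereby validating Young's law for minimizers. As far as we know, this problem has remained open even for that kernel. The recent regularity theorems in~\cite{DSVV,WW} concern interior points.

In this paper we solve the problem in the anisotropic setting of~\cite{DDV}.

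\subsection{Interaction kernels}
Let $n\ge2$ and $s_1,s_2\in(0,1)$, and write $s:=s_1$. As in~\cite{DDV}, the kernels $K_1,K_2\in C^2(\R^n\setminus\{0\})$ are even and satisfy, for some $\lambda\ge1$ and $\varrho>0$,
\begin{equation}\label{ker}
K_i(\zeta)\ge\frac{\chi_{B_\varrho}(\zeta)}{\lambda|\zeta|^{n+s_i}},\qquad |\nabla^jK_i(\zeta)|\le\frac{\lambda}{|\zeta|^{n+s_i+j}}\quad(j=0,1,2).
\end{equation}
They are also assumed to have blow-up limits
$$K_i^*(\zeta):=\lim_{r\searrow0}r^{n+s_i}K_i(r\zeta)=\frac{a_i(\zeta/|\zeta|)}{|\zeta|^{n+s_i}}.$$
By~\eqref{ker}, the convergence is uniform on $\partial B_1$, and $a_i$ is positive and of class $C^{1,1}$. We write $I_K(A,B):=\iint_{A\times B}K(x-y)\,dx\,dy$.

Let $\Omega$ be a bounded connected open set with $C^1$ boundary, $\sigma\in\R$ and $g\in C^1(\R^n)$. A \emph{droplet} is a set $E\subset\Omega$, with $0<|E|<|\Omega|$, which minimizes
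$$\mathcal C(E):=I_{K_1}(E,\Omega\setminus E)+\sigma I_{K_2}(E,\Omega^c)+\int_Eg$$
among the subsets of $\Omega$ of the same volume. Droplets of every volume exist by~\cite[Proposition~1.1]{DDV}. Sets are identified up to null sets.

\subsection{Preliminary notions: contact points and effective adhesion}
The \emph{free surface} and the \emph{contact set} are
$$M:=\{x\in\overline\Omega:\ 0<|E\cap B_r(x)|<|\Omega\cap B_r(x)|\text{ for all }r>0\},\qquad\Gamma:=M\cap\partial\Omega.$$
A \emph{blow-up} of $E$ at $x_0$ is an $L^1_{\rm loc}$ limit of $(E-x_0)/r_k$ with $r_k\searrow0$. For $x_0\in\partial\Omega$, with inner unit normal $\n$, the \emph{effective adhesion coefficient} is
$$\mu(x_0):=\begin{cases}0&\text{if }s_1>s_2\text{ or }\sigma=0,\\[1mm]
\sigma\,\dfrac{\int_{\partial B_1}a_2(\omega)|\omega\cdot\n|^s\,d\omega}{\int_{\partial B_1}a_1(\omega)|\omega\cdot\n|^s\,d\omega}&\text{if }s_1=s_2,\\[4mm]
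\sgn(\sigma)\cdot\infty&\text{if }s_1<s_2\text{ and }\sigma\ne0.\end{cases}$$
If $|\mu(x_0)|<1$, a \emph{Young wedge} at $x_0$ is a set $\{x\cdot\n>0,\ x\cdot\nu<0\}$, where $|\nu|=1$ and
\begin{equation}\label{young}
\int_{\partial B_1\cap\{\omega\cdot\n>0\}}a_1(\omega)\,(\omega\cdot\n)^s\,\big(\sgn(\omega\cdot\nu)+\mu(x_0)\big)\,d\omega=0.
\end{equation}
This is the nonlocal Young's law of~\cite{MV,DDV} in polar coordinates, see~\eqref{Hlin}.

Write $\nu=\sin\vartheta\,e+\cos\vartheta\,\n$ with $e\perp\n$. The left side of~\eqref{young} is strictly decreasing in $\vartheta\in[0,\pi]$ and changes sign. So each $e$ determines one contact angle. This angle depends continuously on the data, and stays away from $0$ and $\pi$ as long as $|\mu|$ stays away from $1$.

Let $\Gamma_0:=\Gamma\cap\{|\mu|<1\}$. A point of $\Gamma_0$ is \emph{regular} if at least one blow-up there is a Young wedge. The other points of $\Gamma_0$ form the \emph{singular set} $\Sigma$.

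\subsection{Main results: Young's law and regularity at the contact set}
The first result uses only the assumptions on the data made above.

\begin{thm}\label{T1}
Let $E$ be a droplet. Then the following statements hold.
\begin{itemize}
\item[1)] $|\mu|\le1$ on $\Gamma$. If $s_1<s_2$ and $\sigma>0$, then $E$ has positive distance from $\partial\Omega$. If $s_1<s_2$ and $\sigma<0$, then $\Omega\setminus E$ has positive distance from $\partial\Omega$.
\item[2)] Let $x_0\in\Gamma$. As $r\searrow0$, the sets $(E-x_0)/r$ converge to $\varnothing$ if $\mu(x_0)=-1$, and to $\{x\cdot\n>0\}$ if $\mu(x_0)=1$.
\item[3)] At a regular point every blow-up is a Young wedge. A point of $\Gamma_0$ is regular as soon as one blow-up is the intersection of $\{x\cdot\n>0\}$ with a half-space.
\item[4)] The set $\Sigma$ is relatively closed in $\Gamma_0$. It is empty if $n=2$, and
$$\mathcal H^{n-2-s_1}(\Sigma)=0\qquad\text{if }n\ge3.$$
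If $n\ge3$ and $a_1$ is constant, then $\Sigma$ has Hausdorff dimension at most $n-3$.
\end{itemize}
\end{thm}

For minimizers, this removes the regularity hypothesis from~\cite[Theorems~1.4 and~1.6]{DDV}. It also enlarges the range of $\sigma$. When $s_1=s_2$, the law is obtained in~\cite{DDV} under the pointwise bound $|\sigma|K_2\le(1-\e_0)K_1$ near the origin. Here this is replaced by the averaged condition $|\mu|<1$, which is the solvability condition of~\cite[Theorem~1.10]{DDV}. By 1) and 2), it cannot be weakened. When $s_1<s_2$ and $\sigma\ne0$, the angles $0$ and $\pi$ of~\cite[Theorem~1.4]{DDV} are replaced by the absence of contact points.

With H\"older data, the law holds in the classical sense.

\begin{thm}\label{T2}
Assume that, for some $\beta\in(0,1]$, the boundary of $\Omega$ is $C^{1,\beta}$ and $|K_i-K_i^*|(\zeta)\le\lambda|\zeta|^{\beta-n-s_i}$ for $|\zeta|<1$. There is $\alpha>0$, depending only on $n,s_1,s_2,\beta$, with the following property.

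Near every regular point, $M$ is a $C^{1,\alpha}$ hypersurface with boundary $\Gamma$. It is transversal to $\partial\Omega$, and its outer normal satisfies~\eqref{young} along $\Gamma$.
\end{thm}

When the two orders differ, we can identify the exponent.

\begin{thm}\label{T3}
Assume that $\partial\Omega$ is $C^2$ and $K_i=K_i^*$. Let $x_0$ be a regular point.
\begin{itemize}
\item[1)] If $s_2<s_1$ and $\sigma\ne0$, then $M$ is $C^{1,s_1-s_2}$ near $x_0$. For $\gamma>s_1-s_2$, it is not $C^{1,\gamma}$ in any neighborhood of $x_0$.
\item[2)] If $s_1=s_2$ or $\sigma=0$, then $M$ is $C^{1,\gamma}$ near $x_0$ for every $\gamma<s_1$.
\end{itemize}
\end{thm}

Thus, for such data with $s_1\ne s_2$ and $\sigma\neq0$, a minimizer never satisfies the hypotheses of~\cite[Theorem~1.4]{DDV}, which require $C^{1,\alpha}$ regularity with $\alpha>s_1$ at a contact point.

Let us be explicit about what is not proved. Our results concern minimizers, whereas~\cite{DDV} treats regular critical points. We do not decide whether $\Sigma$ is empty when $n=3$, and we do not claim that the exponent in Theorem~\ref{T3}, 2) is optimal.

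The proofs use several known ideas. The multiscale flatness scheme comes from~\cite{CRS}, and the calibrations from~\cite{Cab,Pag}. Their use for almost minimizers, and the proof of the density estimate, are close to~\cite{DSVV}. We work with the averaged height of~\cite{CL}, which is also used for an interior variational blow-up in~\cite{WW}. The comparison with translations is that of~\cite{SV,CSV}. The new points are the linearization up to the wall, where the potential is singular, and the classification of monotone minimizers. The latter replaces the monotonicity formula, which is not available for anisotropic kernels.

\subsection{Organization of the paper}
Section~\ref{S2} reduces the problem to almost minimizers in a half-space, and Section~\ref{S3} treats the range $|\mu|\ge1$. Section~\ref{S4} contains a Liouville theorem for the linearized problem. The boundary regularity criterion and Theorem~\ref{T2} are proved in Section~\ref{S5}. Section~\ref{S6} completes the proof of Theorem~\ref{T1}, and Section~\ref{S7} proves Theorem~\ref{T3}. The proof of the reduction lemma is in Appendix~\ref{APP}.

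\section{Model problems and almost minimizers}\label{S2}

Fix $\Lambda\ge2$. A \emph{model} is a triple $(D,K,\mu)$ as follows. The set $D$ is $H:=\{x_n>0\}$ or $\R^n$. The kernel $K$ is even, homogeneous of degree $-n-s$ and $C^{1,1}$ away from the origin, with $K\ge1/\Lambda$ and $|\nabla^jK|\le\Lambda$ on $\partial B_1$ for $j\le2$. Finally, $|\mu|\le\Lambda$. The model is \emph{subcritical} if $|\mu|\le1-1/\Lambda$. Structural constants depend on $n$, $s$ and $\Lambda$.

Put $I:=I_K$. If $D=H$, let $\kappa:=\int_{\{z_n>1\}}K$ and
$$V(x):=\mu\int_{H^c}K(x-y)\,dy=\mu\kappa x_n^{-s}.$$
If $D=\R^n$, we take $\mu=0$ and $V=0$, and all terms containing $x_n^{-s}$ are to be omitted. For $E\subset D$ and a ball $B$, set
$$P(E;B):=I(E\cap B,D\setminus E)+I(E\setminus B,(D\cap B)\setminus E),\qquad\F(E;B):=P(E;B)+\int_{E\cap B}V.$$
We call $E$ a \emph{$\delta$-minimizer in $U$} if, for every ball $B\subset U$ of radius $r$, we have $P(E;B)<\infty$ and
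$$\F(E;B)\le\F(F;B)+\delta r^{n-s}\qquad\text{whenever }F\subset D,\ F\triangle E\subset B.$$
If this is only required for $F\supset E$, we call $E$ an \emph{outer} $\delta$-minimizer. A \emph{minimizer} is a $0$-minimizer in $\R^n$.

These notions are scale invariant. Passing to $D\setminus E$ turns a $\delta$-minimizer for $\mu$ into one for $-\mu$. Comparison with $E\cup(B\cap D)$ gives $P(E;B)\le Cr^{n-s}$ when $\delta\le1$. The sets $M$, $\Gamma$ and $\Sigma$ are defined as before, with $D$ in place of $\Omega$.

For $f\in C^2(\R^n)$ with nonvanishing gradient, and $x\in D$, let
$$\HH_f(x):=\mathrm{p.v.}\int_D\sgn\big(f(y)-f(x)\big)K(y-x)\,dy+V(x).$$
If $D=H$ and $f$ is linear, the slab $\{0<y_n<2x_n\}$ contributes nothing, by symmetry. Hence
\begin{equation}\label{Hlin}
\HH_{x\cdot\nu}(x)=x_n^{-s}\int_{\{z_n>1\}}\big(\sgn(z\cdot\nu)+\mu\big)K(z)\,dz.
\end{equation}
We call $\nu$ \emph{admissible} if $\HH_{x\cdot\nu}=0$. For $D=H$ this is~\eqref{young}. For $D=\R^n$ every unit vector is admissible.

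\begin{lem}\label{calib}
Let $P(E;B)<\infty$, $A\subset(B\cap D)\setminus E$ and $O:=D\setminus(E\cup A)$. Then
$$\F(E\cup A;B)-\F(E;B)=\int_A\Big(\HH_f(x)+2\int_{O\cap\{f<f(x)\}}K(y-x)\,dy-2\int_{E\cap\{f>f(x)\}}K(y-x)\,dy\Big)dx.$$
\end{lem}

\begin{proof}
The left side is $I(A,O)-I(A,E)+\int_AV$. If $K$ is replaced by $K\chi_{B_\rho^c}$, the identity follows because $\sgn(f(y)-f(x))K(y-x)$ is antisymmetric, and so has zero integral on $A\times A$. The truncated integrals defining $\HH_f$ are bounded on $A$ by $C(1+x_n^{-s})$, and $I(A,E)<\infty$. So we can let $\rho\searrow0$.
\end{proof}

We record two consequences. Taking $E=\varnothing$, $f=x_n$ and $\mu=0$, we get
\begin{equation}\label{hardy}
I(A,H\setminus A)\ge I(A,H^c)\qquad\text{for bounded }A\subset H.
\end{equation}
Next, let $E$ be an outer $\delta$-minimizer in $B_R$, and suppose that $A:=(D\cap\{f<0\})\setminus E$ lies in $B_R$. Then $O\cap\{f<f(x)\}$ is empty for $x\in A$, so
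\begin{equation}\label{barrier}
2\int_A\int_{E\cap\{f>f(x)\}}K(y-x)\,dy\,dx\le\int_A\HH_f+\delta R^{n-s}.
\end{equation}

\begin{lem}\label{dens}
There are $\delta_0,c>0$ with the following property. Let $\mu\le1-1/\Lambda$, let $E$ be an outer $\delta_0$-minimizer in $B_r(x)$, and let $x$ belong to the support of $D\setminus E$. Then $|(D\setminus E)\cap B_r(x)|\ge cr^n$.
\end{lem}

\begin{proof}
Let $O:=D\setminus E$ and $A:=O\cap B_\rho(x)$, with $r/2<\rho<r$. Comparison with $E\cup A$ gives
$$I(A,D\setminus A)-\int_AV\le2I(A,O\setminus A)+\delta_0r^{n-s}.$$
By~\eqref{hardy} and the fractional isoperimetric inequality, the left side is at least $(2\Lambda)^{-1}I(A,A^c)\ge c|A|^{1-s/n}$. Also, $I(A,O\setminus A)\le C\int_A(\rho-|y-x|)^{-s}dy$. Averaging in $\rho$, we find that $m(r):=r^{-n}|O\cap B_r(x)|$ satisfies
$$m(r/2)^{1-s/n}\le C(m(r)+\delta_0).$$
For small $\delta_0$, it follows that $m(r)\le\delta_0$ implies $m(r/2)\le\delta_0$.

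If $|O\cap B_r(x)|\le\delta_0(r/2)^n$, we can iterate this implication at every center in $B_{r/2}(x)$. Then $O$ has no density point in $B_{r/2}(x)$, a contradiction.
\end{proof}

\begin{lem}\label{comp}
Let $E_k$ be $\delta_k$-minimizers in $B_{R_k}$ for subcritical models $(D,K_k,\mu_k)$, with $\delta_k\to0$ and $R_k\to\infty$. Along a subsequence, the models converge and $E_k$ converges in $L^1_{\rm loc}$ to a minimizer $E$ of the limit model. The supports of $E_k$ and $D\setminus E_k$ converge locally, in the Hausdorff sense, to those of $E$ and $D\setminus E$.
\end{lem}

\begin{proof}
Convergence follows from the energy bound and the compact embedding of $W^{s,1}$ in $L^1$. If $F\triangle E\subset B$, compare $E_k$ with $F_k:=(F\cap B)\cup(E_k\setminus B)$. The energies of $F_k$ and $F$ in $B$ differ by at most $CI(B,(E_k\triangle E)\setminus B)$, which tends to zero. So Fatou's lemma gives $\F(E;B)\le\F(F;B)$. The last claim follows from Lemma~\ref{dens}, applied to $E_k$ and to $D\setminus E_k$.
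\end{proof}

We now relate droplets to models. Given $x_0\in\partial\Omega$, choose orthonormal coordinates in which $x_0=0$, $\n=e_n$ and, locally, $\Omega=\{x_n>\phi_\Omega(x')\}$. Let $\Psi(x):=x+\phi_\Omega(x')e_n$. The \emph{flattened droplet} at $x_0$ is $\Psi^{-1}(E)\cap B_{r_0}$, for a small fixed $r_0$. It has the same blow-ups at $x_0$ as $E$.

\begin{lem}\label{freeze}
There is a modulus of continuity $\omega$, independent of $x_0$, such that the following holds for small $\rho$.
\begin{itemize}
\item[i)] If $|\mu(x_0)|\le1$, the flattened droplet is an $\omega(\rho)$-minimizer in $B_\rho$ for $(H,K_1^*,\mu(x_0))$.
\item[ii)] If $\mu(x_0)\le-1$, it is an outer $\omega(\rho)$-minimizer in $B_\rho$ for $(H,K_1^*,\max\{\mu(x_0),-2\})$.
\item[iii)] Let $s_2\le s_1$ or $\sigma=0$. If $x\in\Omega$ and $2\rho\le d:=\operatorname{dist}(x,\partial\Omega)$, then $E$ is a $C(\omega(\rho)+(\rho/d)^s)$-minimizer in $B_\rho(x)$ for $(\R^n,K_1^*,0)$.
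\end{itemize}
Under the assumptions of Theorem~\ref{T2}, one can take $\omega(\rho)=C\rho^{\beta_0}$ in i) and iii), with $\beta_0\in(0,s]$ depending only on $s_1,s_2,\beta$.
\end{lem}

\section{The degenerate regimes and proof of Theorem~\ref{T1}, 1) and 2)}\label{S3}

Replacing $(E,\sigma,g)$ by $(\Omega\setminus E,-\sigma,-g)$ preserves minimality and changes the sign of $\mu$. So it suffices to prove the following claim: \emph{if $\mu(x_0)\le-1$ and $x_0$ belongs to the support of $\Omega\setminus E$, then $\mu(x_0)=-1$ and $(E-x_0)/r\to\varnothing$.}

Let $\mu:=\max\{\mu(x_0),-2\}$, and let $E_r$ be the flattened droplet dilated by $1/r$. It is an outer $\omega(2r)$-minimizer in $B_2$. Fix $\varphi\in C_c^\infty(B_1';[0,1])$ with $\varphi=1$ on $B'_{1/2}$, where primes denote balls of $\R^{n-1}$. For $\theta\in(0,1/2)$ let
$$f:=x_n-\theta\varphi(x'),\qquad A:=(H\cap\{f<0\})\setminus E_r.$$
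For small $r$, Lemma~\ref{dens} gives $|A|\ge c\theta^n$.

The principal value in $\HH_f$, taken over all of $\R^n$, is $O(\theta)$. The part coming from $H^c$ is at most $\kappa x_n^{-s}$ in absolute value. Thus $\HH_f\le C\theta-(|\mu|-1)\kappa\theta^{-s}$ on $A$. Moreover $\{f>f(x)\}\supset\{y_n>\theta\}$ for $x\in A$. Dividing~\eqref{barrier} by $|A|$, we obtain, for every $R$,
$$(|\mu|-1)\kappa\theta^{-s}+c_R\,|E_r\cap B_R\cap\{y_n>\theta\}|\le C\theta+C\theta^{-n}\omega(2r).$$
Letting $r\searrow0$ and then $\theta\searrow0$ proves the claim.\qed

\section{A Liouville theorem for the linearized problem}\label{S4}

From now on we write $x=(x_1,\xi)$, with $\xi=(\xi_2,\dots,\xi_n)\in\R^{n-1}$, and $D=\R\times D'$. In double integrals over $(\xi,\eta)$ we use the notation
$$z:=\eta-\xi,\qquad\Delta u:=u(\eta)-u(\xi).$$
Let $\mathsf k$ be an even kernel on $\R^{n-1}$, homogeneous of degree $-n-s$ and comparable to $|z|^{-n-s}$. Set
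$$\mathcal B(u,\psi):=\iint_{D'\times D'}\Delta u\,\Delta\psi\,\mathsf k(z)\,d\xi\,d\eta,\qquad b:=\int_{\{z_n>1\}}z\,\mathsf k(z)\,dz.$$
Note that $b_n>0$. As in~\eqref{Hlin}, for affine $\ell$,
\begin{equation}\label{Baff}
\mathcal B(\ell,\psi)=-2\,b\cdot\nabla\ell\int_{D'}\psi\,\xi_n^{-s}.
\end{equation}

For the isotropic kernel, the regularity theory of this Neumann problem is due to Fall and Ros-Oton~\cite{FR}. For the use of the Mellin transform in such problems, see also~\cite{DRVW}. We give a direct proof of the anisotropic statement that we need.

\begin{prop}\label{liou}
Let $u\in H^{(1+s)/2}_{\rm loc}(\overline{D'})$ satisfy $|u|\le C(1+|\xi|)^\gamma$ for some $\gamma\in(0,1+s)$. Suppose that $\mathcal B(u,\psi)=0$ for all $\psi\in C_c^\infty(\R^{n-1})$. Then $u$ is affine, and $b\cdot\nabla u=0$ if $D=H$.
\end{prop}

\begin{proof}
\emph{Step 1: tangential variables.} Call a direction tangential if it preserves $D'$. Suppose that a solution $v$ satisfies $\int_{B_R'\cap D'}v^2\le CR^{n-1+2\gamma'}$ for all $R\ge1$, with $\gamma'<1+s$. By density we may test with $\zeta^2v$, where $\zeta$ is a cutoff of $B'_R$. Since
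$$\Delta v\,\Delta(\zeta^2v)=|\Delta(\zeta v)|^2-v(\xi)v(\eta)|\Delta\zeta|^2,$$
we get $[v]^2_{H^{(1+s)/2}(B_R'\cap D')}\le CR^{n-2-s+2\gamma'}$. Hence, for tangential $y$, the solution $v(\cdot+y)-v$ satisfies the same growth bound with $\gamma'-(1+s)/2$ in place of $\gamma'$.

After a fixed number of iterations the exponent of $R$ is negative, so the iterated differences of $u$ vanish. Thus $u$ is a polynomial in the tangential variables, of degree at most one since $\gamma<2$. This concludes the proof if $D=\R^n$.

If $D=H$, then $u=w_0(\xi_n)+\sum_{1<j<n}w_j(\xi_n)\xi_j$, and each $w_j=u(\cdot+e_j)-u$ is a solution. In Step~2 we show that solutions depending only on $\xi_n$ are constant. Then the $w_j$ with $j\ne0$ are constant. By~\eqref{Baff}, $u-\sum_jw_j(\xi_j-b_j\xi_n/b_n)$ is a solution depending only on $\xi_n$, and the claim follows.

\emph{Step 2: one variable.} Let $u=w(\xi_n)$. Integrating out the tangential variables, we see that $w$ solves the same problem on $(0,\infty)$ with kernel $|z|^{-2-s}$. By dilation invariance we may mollify in $\log t$. So we can assume that $w$ is smooth and $|tw'(t)|\le C(1+t)^\gamma$. Testing with $\int_t^\infty\chi$, for $\chi\in C_c^\infty(0,\infty)$, we find for every $t>0$ that
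$$0=\int_0^t\!\!\int_t^\infty\frac{w(y)-w(x)}{(y-x)^{2+s}}\,dy\,dx=\frac1{s(1+s)}\int_0^\infty w'(r)\big(|t-r|^{-s}-\max\{t,r\}^{-s}\big)\,dr.$$
In logarithmic variables this reads $G*F=0$, where $F(\rho):=e^{(1-s/2)\rho}w'(e^\rho)$ and
$$G(\rho):=e^{-s|\rho|/2}\big((1-e^{-|\rho|})^{-s}-1\big)=\sum_{j\ge1}c_je^{-\lambda_j|\rho|},\qquad\lambda_j:=j+\frac s2,\quad c_j>0.$$
We have $|F(\rho)|\le Ce^{\lambda_0|\rho|}$ for some $\lambda_0<\lambda_1$.

The bilateral Laplace transform $\widehat G(\zeta)=\sum_j2c_j\lambda_j/(\lambda_j^2-\zeta^2)$ is holomorphic in the strip $|\operatorname{Re}\zeta|<\lambda_1$. Every term has positive real part there. Keeping only the first term, we get $|\widehat G(\zeta)|\ge c(1+|\zeta|)^{-2}$ on closed substrips.

Hence, for any Gaussian $\phi$, the quotient $\widehat\phi/\widehat G$ is the transform of a function $m$ which is $O(e^{-\lambda'|\rho|})$ for all $\lambda'<\lambda_1$. By Fubini's theorem, $\phi*F=m*(G*F)=0$. Thus $F=0$ and $w$ is constant.
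\end{proof}

\section{Improvement of flatness and proof of Theorem~\ref{T2}}\label{S5}

For $E\subset D$, let $\fl(r)$ be the infimum of those $t$ for which, for some admissible $\nu$,
$$\big(E\triangle\{x\cdot\nu<0\}\big)\cap D\cap B_r\subset\{|x\cdot\nu|\le tr\}.$$
Clearly $\fl(r)\le(R/r)\fl(R)$ for $r\le R$. The following result is the regularity criterion. It covers contact points ($D=H$) and interior points ($D=\R^n$).

\begin{thm}\label{epsreg}
Let $0<\beta_0\le s$ and $\alpha:=\beta_0/(n+2)$. There is $\e_*>0$, depending only on $n,s,\Lambda,\beta_0$, with the following property. Consider a subcritical model and $r_*\in[0,1)$. Let $E$ be a $\rho^{\beta_0}$-minimizer in $B_\rho$ for all $\rho\in(r_*,1]$, with $0\in M$ and $\fl(1)\le\e_*$. Then $\fl(r)\le r^\alpha$ for all $r\in(r_*,1]$.
\end{thm}

We first compute the curvature of graphs, assuming that $e_1$ is admissible. Put $W:=D\cap\{x_1<0\}$ and $\mathsf k(z):=K(0,z)$. Subtracting $\HH_{x_1}=0$, we find
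\begin{equation}\label{graph}
\HH_{x_1-\varphi(\xi)}=-2\mathcal N[\varphi],\qquad\mathcal N[\varphi](\xi):=\mathrm{p.v.}\int_{D'}\int_0^{\Delta\varphi}K(t,z)\,dt\,d\eta.
\end{equation}
For $\varphi=p\cdot\xi$ this gives $\mathcal N[\varphi]=\xi_n^{-s}\Phi(p)$, where
$$\Phi(p):=\int_{\{z_n>1\}}\int_0^{p\cdot z}K(t,z)\,dt\,dz=b\cdot p+O(|p|^2).$$
Let $\varphi\in C^2(\R^{n-1})$ grow at most like $|\xi|^{\gamma}$, with $\gamma<1+s$. Subtracting its tangent plane, we obtain, locally uniformly in $\xi\in\overline{D'}$,
\begin{equation}\label{expand}
\mathcal N[\e\varphi](\xi)=\xi_n^{-s}\,\Phi(\e\nabla\varphi(\xi))+O(\e).
\end{equation}
In the same way, $\e^{-1}\mathcal N[\e\varphi]\to L\varphi:=\mathrm{p.v.}\int_{D'}\Delta\varphi\,\mathsf k(z)\,d\eta$ pointwise in $D'$ as $\e\to0$.

\begin{prop}\label{linear}
Let $(D,K_k,\mu_k)$ be converging subcritical models for which $e_1$ is admissible. Let $0<2\alpha<s$ and $\e_k\searrow0$. Suppose that
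\begin{equation}\label{trap}
E_k\triangle W\subset\{|x_1|\le C_0\e_k(1+|\xi|)^{1+\alpha}\},
\end{equation}
and that, for each $R$ and all large $k$, the set $E_k$ is a $C_R\e_k^{n+2}$-minimizer in $B_R$.

Then there is an affine function $\ell$, with $b\cdot\nabla\ell=0$ if $D=H$, such that along a subsequence, for each $R$,
$$\big(E_k\triangle\{x_1<\e_k\ell\}\big)\cap D\cap B_R\subset\{|x_1-\e_k\ell|\le o(\e_k)\}.$$
Here $b$ refers to the limit kernel.
\end{prop}

\begin{proof}
We omit the index $k$. Define
$$h(\xi):=\int_\R(\chi_E-\chi_W)(t,\xi)\,dt,\qquad N(\xi,\eta,t):=\big|\{r\in\R:(r,\xi)\notin E,\ (r+t,\eta)\in E\}\big|.$$
Integrating $\chi_E(r+t,\eta)-\chi_E(r,\xi)$ in $r$, we get
\begin{equation}\label{Nid}
N(\xi,\eta,t)-N(\eta,\xi,-t)=\Delta h-t.
\end{equation}
By~\eqref{trap}, along a subsequence $h/\e$ converges weakly-$*$ in $L^\infty_{\rm loc}(\overline{D'})$ to some $u$, with $|u|\le C_0(1+|\xi|)^{1+\alpha}$.

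\emph{Step 1: energy estimate.} Fix $R$. Choose a smooth $\varphi$ which equals $2C_0(1+R)^{1+\alpha}$ on $B'_R$, and equals $-2C_0(1+|\xi|)^{1+\alpha}$ for large $|\xi|$. Apply~\eqref{barrier} with $f=x_1-\e\varphi$. The set $A$ is uniformly bounded and lies in $\{|x_1|\le C\e\}$. So $\int_A|\HH_f|\le C\e^2$, by~\eqref{expand}.

Let $x=(x_1,\xi)\notin E$ and $y=(y_1,\eta)\in E$, with $\xi,\eta\in B'_R\cap D'$ and $x_1<y_1$. Then $x\in A$ and $f(y)>f(x)$. Therefore
\begin{equation}\label{cacc}
\iint_{(B'_R\cap D')^2}\int_0^\infty N(\xi,\eta,t)K(t,z)\,dt\,d\xi\,d\eta\le C_R\,\e^2.
\end{equation}
By~\eqref{Nid}, $N\ge(\Delta h-t)_+$. So, for fixed $\rho>0$ and large $k$, the inner integral is at least $c(\Delta h)_+^2|z|^{-n-s}$ when $|z|>\rho$. Weak lower semicontinuity, followed by $\rho\searrow0$, gives $u\in H^{(1+s)/2}_{\rm loc}(\overline{D'})$.

\emph{Step 2: the limit equation.} Let $\psi\in C_c^\infty(B'_{R/2})$, with no condition on $\partial D'$. Put $\tau:=\pm\e^{3/2}$ and $\phi:=\tau\psi$. We compare $E$ with its image under the shear $x\mapsto x+\phi(\xi)e_1$. Let $\Theta:=K(t+\Delta\phi,z)-K(t,z)$. The change of energy is
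$$\iint\!\int_\R N\,\Theta\,dt\,d\xi\,d\eta+\int V\phi\,d\xi,$$
where $\xi$ and $\eta$ range over $D'$. We use~\eqref{Nid} for $t<0$, and the invariance of $\Theta$ under $(\xi,\eta,t)\mapsto(\eta,\xi,-t)$. The change of energy becomes $J_1+J_2+J_3$, with
$$J_1:=\iint\!\int_{-\infty}^0|t|\,\Theta\,dt+\int V\phi,\qquad J_2:=\iint\Delta h\int_0^{\Delta\phi}K(t,z)\,dt,\qquad J_3:=2\iint\!\int_0^\infty N\,\Theta\,dt.$$

The inner integral in $J_1$ equals $\Delta\phi\int_{-\infty}^0K(t,z)\,dt+O(|\Delta\phi|^2|z|^{-n-s})$. The part of $J_1$ which is linear in $\phi$ is thus $\int\phi\,\HH_{x_1}=0$. Hence $J_1=O(\tau^2)$.

In $J_3$ we use $|\Theta|\le C|\tau|K(t,z)$ and~\eqref{cacc} when $\xi,\eta\in B'_R$. If $\xi\in B'_{R/2}$ and $|\eta|>R$, or conversely, we use instead
$$|\Theta|\le C|\tau||z|^{-n-s-1},\qquad\int_0^\infty N\,dt\le C\e^2|z|^{2+2\alpha}.$$
The product is integrable since $2\alpha<s$. Thus $J_3=O(|\tau|\e^2)$.

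The integral $J_2$ converges, since the other terms do. By antisymmetry, $J_2=-2\int h\,\mathcal N[\tau\psi]$. Almost minimality now gives
$$2\int h\,\mathcal N[\tau\psi]\le C(\tau^2+|\tau|\e^2+\e^{n+2})=o(\e|\tau|).$$
The functions $\mathcal N[\tau\psi]/\tau$ converge pointwise to $L\psi$. They are bounded by $C(1+\xi_n^{-s})$ on bounded sets and by $C|\xi|^{-n-s}$ at infinity. Using both signs of $\tau$, we conclude that $\mathcal B(u,\psi)=-2\int u\,L\psi=0$. By Proposition~\ref{liou}, $u=\ell$ is affine, with $b\cdot\nabla\ell=0$ if $D=H$.

\emph{Step 3: uniform convergence.} Fix $\alpha'\in(\alpha,s)$. If $D=H$, let
$$w(\xi):=\big(1+|\xi-\xi_nb/b_n|^2+(\xi_n-1)^2\big)^{(1+\alpha')/2},$$
so that $b\cdot\nabla w<0$ for $\xi_n<1$. If $D=\R^n$, let $w:=(1+|\xi|^2)^{(1+\alpha')/2}$. Given $\theta>0$, apply~\eqref{barrier} with $f=x_1-\e\varphi$ and $\varphi:=\ell-\theta w$. Again $A$ is uniformly bounded and lies in $\{|x_1|\le C\e\}$.

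If $D=H$, then $\Phi(\e\nabla\varphi)>0$ on $A\cap\{\xi_n\le1/2\}$ for large $k$. So the singular term in~\eqref{expand} has a favorable sign, and in both cases
$$\HH_f\le C_\theta\,\e\qquad\text{on }A.$$
On the other hand, fix $\rho>0$ and let $x\in A$. The slice of $E\cap\{f>0\}$ over $\eta$ has length at least $h(\eta)-\e\varphi(\eta)$. Hence, for large $k$,
$$\int_{E\cap\{f>f(x)\}}K(y-x)\,dy\ge c\rho^{-n-s}\int_{B'_\rho(\xi)\cap D'}(h-\e\varphi)\,d\eta\ge c\,\theta\e\rho^{-1-s}.$$
In the last step we used $\ell-\varphi\ge\theta$ and the weak convergence of $h/\e$. The latter is uniform for bounded $\xi$, since the functions $\chi_{B'_\rho(\xi)\cap D'}$ form a precompact family in $L^1$.

Choose $\rho$ so small that $c\theta\rho^{-1-s}\ge C_\theta+1$. Then~\eqref{barrier} gives $|A|\le C\e^{n+1}$.

Suppose that a point $x\in B_R$ in the support of $D\setminus E$ satisfied $x_1<\e(\varphi(\xi)-\theta)$. Then $B_{\theta\e/2}(x)\subset\{f<0\}$, and Lemma~\ref{dens} would give $|A|\ge c(\theta\e)^n$. This is impossible for large $k$. Since $\theta$ is arbitrary, we obtain one of the two required inclusions. The other follows by passing to $D\setminus E$ and reflecting $x_1$.
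\end{proof}

\begin{proof}[Proof of Theorem~\ref{epsreg}]
We claim that there is $r_1>0$ with the following property. Suppose that $r\le r_1$ and $0\in M$, and that for all $\rho\in[r,1]$ the set $E$ is a $\rho^{\beta_0}$-minimizer in $B_\rho$ with $\fl(\rho)\le\rho^\alpha$. Then $\fl(\rho)\le\rho^\alpha$ also for $\rho\in[r/2,r]$. The theorem follows by induction, with $\e_*:=r_1^{1+\alpha}$.

Suppose that the claim fails along a sequence $r=r_k\to0$. Dilate by $1/r$ and put $\e:=r^\alpha$. For $1\le R\le1/r$, the new set is an $R^{\beta_0}\e^{n+2}$-minimizer in $B_R$, and $\fl(R)\le\e R^\alpha$. The corresponding normals at scales $R$ and $2R$ differ by at most $C\e R^\alpha$. So the normal $\nu$ at scale $1$ can be used at all these scales, at the cost of a constant factor.

A rotation about $e_n$ and a shear preserving $x_n$ map $\{x\cdot\nu<0\}$ to $\{x_1<0\}$. If $D=\R^n$, a rotation suffices. These maps have uniformly bounded distortion. They transform the model into a subcritical model with a larger $\Lambda$, and admissible half-spaces into admissible half-spaces.

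Now~\eqref{trap} holds inside $B_{c/r}$, for a small $c>0$. We replace the set by $W$ outside this ball. This adds at most $C_Rr^s\le C_R\e^{n+2}$ to the minimality constant in $B_R$. Thus Proposition~\ref{linear} applies along a subsequence, and $\ell(0)=0$ because $0\in M$.

If $D=H$, then $\Phi(\e\nabla\ell)=o(\e)$ and $\partial_{p_n}\Phi\ge c$ near $0$. So there is $p=\e\nabla\ell+o(\e)$ with $\Phi(p)=0$, which means that $\{x_1<p\cdot\xi\}$ is admissible. In both cases the dilated set has $\fl(1)=o(\e)$. This contradicts the failure of the claim.
\end{proof}

\begin{cor}\label{qual}
There is $\e_1>0$ such that the following holds for every subcritical model. Let $E$ be an $\omega(\rho)$-minimizer in $B_\rho$ for $\rho\le1$, where $\omega\le\e_1$ and $\omega(0^+)=0$. If $0\in M$ and $\fl(1)\le\e_1$, then every blow-up at $0$ has the form $D\cap\{x\cdot\nu<0\}$ with $\nu$ admissible.
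\end{cor}

\begin{proof}
Take $\beta_0=s$. Choose $r_*<1/2$ with $(2r_*)^\alpha\le\e_*$, and let $\e_1:=\min\{\e_*,r_*^s\}$. Iterating Theorem~\ref{epsreg}, we get $\fl((2r_*)^j)\le\e_*$ for all $j$. So any blow-up is a minimizer with $\fl(R)\le\e_*$ along a sequence $R\to\infty$. Applying the theorem to it gives $\fl(\rho)\le(\rho/R)^\alpha\to0$ for every $\rho$.
\end{proof}

Suppose that one blow-up at $x_0\in\Gamma_0$ is a Young wedge. By Lemma~\ref{comp}, the flattened droplet is arbitrarily flat at suitable small scales. At such a scale, the same is true at all sufficiently close contact points, since admissible normals depend continuously on the model. Corollary~\ref{qual} then shows that
\begin{equation}\label{open}
\text{regular points are open in $\Gamma_0$, and all blow-ups at them are Young wedges.}
\end{equation}
The same argument, applied to converging rescalings, gives
\begin{equation}\label{persist}
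x_0\in\Gamma_0,\quad x_k\in\Sigma(E),\quad\frac{E-x_0}{r_k}\to E_\infty,\quad\frac{x_k-x_0}{r_k}\to y\quad\Longrightarrow\quad y\in\Sigma(E_\infty)
\end{equation}
when $r_k\searrow0$. Both statements also hold for minimizers of subcritical models in $H$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $x_0$ be regular. Say that $E$ is \emph{$t$-flat in $B_r(x)$} if, for some unit vector $\nu$, it coincides with $\{(y-x)\cdot\nu<0\}$ in $\Omega\cap B_r(x)\cap\{|(y-x)\cdot\nu|>tr\}$. By Lemma~\ref{freeze} and Theorem~\ref{epsreg}, for all $z\in\Gamma$ near $x_0$ and all small $r$,
\begin{equation}\label{bflat}
\text{$E$ is $Cr^\alpha$-flat in $B_r(z)$, with a normal satisfying~\eqref{young} at $z$.}
\end{equation}

Let $x\in M\cap\Omega$ be near $x_0$, and let $d:=\operatorname{dist}(x,\partial\Omega)$. Let $z$ be a nearest point of $\Gamma$, and $\rho:=|x-z|$. We claim that $\rho\le Cd$.

Indeed, suppose that $d$ is much smaller than $\rho$, and use~\eqref{bflat} in $B_{2\rho}(z)$. By transversality, there is a path in $\partial\Omega$ which crosses the slab and stays within distance $C(d+\rho^{1+\alpha})$ of $x$. Near one endpoint $\Omega$ is filled by $E$, and near the other it is empty. By connectedness, the path meets $\Gamma$. Thus $\rho\le C(d+\rho^{1+\alpha})$, which proves the claim.

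Hence $E$ is $Cr^\alpha$-flat in $B_r(x)$ for $r\ge d$, and $Cd^{1+\alpha}/r$-flat for $r\le d$. By Lemma~\ref{freeze}, iii), Theorem~\ref{epsreg} applies with $D=\R^n$ in $B_{cd}(x)$, if $c$ is small and $x$ is close to $x_0$. So $E$ is also $C(r/d)^\alpha$-flat for $r\le d$. Now
$$\min\Big\{\Big(\frac rd\Big)^\alpha,\frac{d^{1+\alpha}}r\Big\}\le r^{\alpha'},\qquad\alpha':=\frac{\alpha^2}{1+2\alpha},$$
as one sees from the geometric mean with weights $\frac{1+\alpha}{1+2\alpha}$ and $\frac{\alpha}{1+2\alpha}$. Thus $E$ is $Cr^{\alpha'}$-flat in $B_r(x)$ for all $x\in M$ near $x_0$ and all small $r$.

Comparing consecutive scales, we see that the normals converge to a limit $\nu(x)$ at rate $r^{\alpha'}$. Comparing nearby centers, we get $|\nu(x)-\nu(y)|\le C|x-y|^{\alpha'}$. On $\Gamma$, this limit satisfies~\eqref{young}. Choose $e_1$ tangent to $\partial\Omega$ at $x_0$ with $\nu(x_0)\cdot e_1>0$. In flattened coordinates, each line in $\overline H$ parallel to $e_1$ and close to $0$ meets $M$ exactly once near $0$. Therefore, locally, $E=\{x_1<h(\xi)\}$ with $h$ of class $C^{1,\alpha'}$ up to $\{\xi_n=0\}$.
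\end{proof}

A minimizer in $H$ is a $C(\rho/x_n)^s$-minimizer for the model in $\R^n$ in each ball $B_\rho(x)$ with $2\rho\le x_n$. So the interior part of this proof also shows the following fact.

\begin{cor}\label{interior}
Let $E_k\to E$ be minimizers of a subcritical model in $H$. Suppose that one blow-up of $E$ at a point $x\in M\cap H$ is a half-space. Then, near $x$, the free surfaces of $E$ and of $E_k$, for large $k$, are $C^{1,\alpha}$ graphs, and they converge in $C^1$.
\end{cor}

\section{Monotone minimizers and proof of Theorem~\ref{T1}, 3) and 4)}\label{S6}

In this section $(H,K,\mu)$ is a subcritical model. The first lemma adapts the translation argument of~\cite{SV,CSV}.

\begin{lem}\label{stab}
Let $E$ be a minimizer, $B=B_r(x_0)$ and $|e|=1$. Assume that $e\cdot e_n=0$ or $B_{3r}(x_0)\Subset H$. Then there is a finite measure $m$ on $B\cap H$ with the following property. If $x\in B\cap\overline H$ and $m(B_\rho(x))=o(\rho^{n-2-s})$, then for every blow-up $G$ at $x$ the distribution $\partial_e\chi_G$ has a constant sign in the limit domain.
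\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(B_{3r}(x_0))$ equal $1$ on $B_{2r}(x_0)$. Let $E_t$ be the image of $E$ under $x\mapsto x+t\varphi(x)e$, a map which preserves $H$. We compute energies in $B_{3r}(x_0)$.

After a change of variables, the interaction kernel for $E_t$ has second derivative in $t$ bounded by $CK$. The potential term has bounded second derivative, and is affine in $t$ when $e\cdot e_n=0$. Thus $\F(E_t)+\F(E_{-t})-2\F(E)\le Ct^2$. By minimality, $\F(E_t)\le\F(E)+Ct^2$. Since
$$\F(E\cup E_t)+\F(E\cap E_t)+2I(E\setminus E_t,E_t\setminus E)=\F(E)+\F(E_t),$$
we get $I(E\setminus E_t,E_t\setminus E)\le Ct^2$.

Let $m$ be a weak limit on $B\cap H$, along a sequence $t\searrow0$, of the measures $S\mapsto t^{-2}I(S\cap E\setminus E_t,E_t\setminus E)$. Let $\phi,\psi\in C_c^\infty(B_\rho(x)\cap H;[0,1])$, with $B_\rho(x)\subset B$. We have $t^{-1}\int\phi(\chi_{E_t}-\chi_E)\to\int_E\partial_e\phi$, and likewise for $\psi$. Hence
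$$\Big(\int_E\partial_e\phi\Big)_-\Big(\int_E\partial_e\psi\Big)_+\le\liminf t^{-2}\int_{E\setminus E_t}\phi\int_{E_t\setminus E}\psi\le C\rho^{n+s}m(B_\rho(x)).$$
After division by $\rho^{2n-2}$ this passes to the blow-up, with right side zero.
\end{proof}

We use the lemma for a countable dense set of directions in a linear space $Z$. Suppose that its conclusion holds at $x$ for all of them. Then $\{e\in Z:\partial_e\chi_G\le0\}$ is a closed convex cone whose union with its opposite is $Z$. So it contains a closed half-space of $Z$. Consequently,
\begin{equation}\label{mono}
\text{$G$ is monotone along one direction of $Z$ and invariant along its orthogonal in $Z$.}
\end{equation}

Let $\mathcal S$ be the class of minimizers $E$ such that $\partial_1\chi_E\le0$ and $\partial_j\chi_E=0$ for $1<j<n$. This class is compact, and invariant under dilations and under translations along $e_1$.

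\begin{prop}\label{class}
Every $E\in\mathcal S$ other than $\varnothing$ and $H$ is a translate of a Young wedge.
\end{prop}

\begin{proof}
After a shear, we may assume that $e_1$ is admissible.

\emph{Step 1: interior smoothness.} For a finite measure $m$, the set where $m(B_\rho(x))\ne o(\rho^{n-2-s})$ is $\mathcal H^{n-2}$-null, and it is empty if $n=2$. Since $E$ is invariant along $n-2$ directions, \eqref{mono} holds with $Z=\R^n$ at every point of $M\cap H$. So the blow-ups there are half-spaces. By Corollary~\ref{interior}, $M\cap H$ is of class $C^1$, and normals converge along converging sequences in $\mathcal S$.

From now on we identify $E$ with its section in the $(x_1,x_n)$-plane. We integrate $K$ in the other variables, and denote the resulting kernel, of degree $-2-s$, again by $K$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $K^0(z):=K(z)\chi(|z|/\rho)$ and $K^\infty:=K-K^0$, so that $K^\infty\nearrow K$ as $\rho\searrow0$. Define the $C^1$ function
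$$f_\rho(X):=\int_H(1-2\chi_E(Y))K^\infty(Y-X)\,dY+V(X).$$

\emph{Step 2: a Hopf-type lemma.} Let $v\neq0$ be tangent to $M$ at $X\in H$, and suppose that $\partial_v\chi_E\le0$ in $H$. We claim that
\begin{equation}\label{hopf}
\partial_vf_\rho(X)\le0\qquad\text{for all small }\rho.
\end{equation}
Choose orthonormal coordinates $(x,y)$ centered at $X$, with the $x$-axis along $v$, such that $E=\{y<\phi(x)\}$ in $B_{4\rho}$. Then $\phi$ is $C^1$ and nonincreasing, and $\phi'(0)=0$. Varying the graph, we find, for Lipschitz $\psi$ supported near $0$,
$$\iint\Delta\psi\int_0^{\Delta\phi}K^0(x'-x,r)\,dr\,dx\,dx'+\int\psi(x)f_\rho(x,\phi(x))\,dx=0,$$
where now $\Delta\psi=\psi(x')-\psi(x)$.

Suppose that~\eqref{hopf} fails. Subtract from this equation its translate by a small $t>0$. Then $w:=(\phi-\phi(\cdot+t))/t\ge0$ satisfies
\begin{equation}\label{super}
\iint\Delta w\,\Delta\psi\,k_t(x,x')\,dx\,dx'\ge\int\psi\,(c-Cw)
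\end{equation}
for all $\psi\ge0$ supported in a fixed small interval around $0$. Here $c>0$, and $k_t$ is symmetric, vanishes for $|x-x'|>\rho$, and satisfies $0\le k_t\le C|x-x'|^{-2-s}$. Near the diagonal the reverse bound also holds. All constants are independent of $t$.

We use the logarithmic test function, as in~\cite{DKP}. Let $\psi=\zeta^2/\bar w$, where $\bar w:=w+t$ and $\zeta$ is a cutoff equal to $1$ on a small interval $J$ around $0$. We have
$$\Delta\bar w\,\Delta\frac{\zeta^2}{\bar w}=|\Delta\zeta|^2-\bigg(\zeta(x)\sqrt{\frac{\bar w(x')}{\bar w(x)}}-\zeta(x')\sqrt{\frac{\bar w(x)}{\bar w(x')}}\bigg)^2.$$
On $J\times J$ the last square is at least $|\Delta\log\bar w|^2$. So $[\log\bar w]_{H^{(1+s)/2}(J)}\le C$. Since $(1+s)/2>1/2$, this bounds the oscillation of $\log\bar w$, and thus $\sup_J\bar w\le C\bar w(0)$.

Letting $t\searrow0$, we get $\phi'=0$ on $J$. Then, for $\psi$ supported inside $J$ and small $t$, the left side of~\eqref{super} is nonpositive and the right side is positive. This proves~\eqref{hopf}.

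\emph{Step 3: no horizontal tangents.} Suppose that $e_1$ is tangent to $M$ at some $X\in H$. Since
$$\partial_1f_\rho(X)=2\int K^\infty(Y-X)\,d(-\partial_1\chi_E)(Y),$$
inequality~\eqref{hopf} forces $\partial_1\chi_E=0$. So $E$ depends only on $x_n$. After a dilation, and passing to the complement if needed, $E=\{x_n<1\}$ in a slab $\{|x_n-1|<2t\}$.

We work in $\R^n$ for the rest of this paragraph. For $|a-1|<t$ let
$$U(a):=(1+\mu)\kappa a^{-s}+2\int_{(H\setminus E)\cap\{y_n<1\}}K(y-ae_n)\,dy-2\int_{E\cap\{y_n>1\}}K(y-ae_n)\,dy.$$
This function is strictly decreasing, because $\mu>-1$. By Lemma~\ref{calib} with $f=x_n$, adding $B'_R\times(1,1+t)$ to $E$ changes the energy by $|B_R'|\int_1^{1+t}U+O(R^{n-1-s})$. Likewise, removing $B'_R\times(1-t,1)$ changes it by $-|B_R'|\int_{1-t}^1U+O(R^{n-1-s})$. Letting $R\to\infty$, we get $\int_{1-t}^1U\le0\le\int_1^{1+t}U$, which is impossible.

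Thus the outer normal satisfies $\nu_1>0$ on $M\cap H$. By scaling, compactness and Step~1, $\nu_1$ has a positive lower bound on the whole class $\mathcal S$. So each nontrivial $E\in\mathcal S$ has the form $\{x_1<h(x_n)\}$, with $h\in C^1(0,\infty)$ and $|h'|\le C$.

\emph{Step 4: the largest slope.} Let $p$ be the supremum of $h'$ over all points and all nontrivial elements of $\mathcal S$. By scaling and compactness, $p=h'(1)$ for some $h$. Suppose that $p>0$. Put
$$v:=(p,1),\qquad X:=(h(1),1),\qquad\phi(y):=h(1)+p(y-1)-h(y).$$
Then $\partial_v\chi_E\le0$, $\phi'\ge0$ and $\phi(1)=\phi'(1)=0$. Comparing $E$ with its tangent half-plane at $X$, and using~\eqref{graph}, we get for small $t$ and $\rho$
$$f_\rho(X+tv)=-2\Phi(pe_n)(1+t)^{-s}+2\int_0^\infty\!\!\int_0^{\phi(y)}K^\infty\big((y-1-t)v-re_1\big)\,dr\,dy.$$
Here $\Phi(pe_n)>0$. We differentiate at $t=0$ and integrate by parts in $y$. This gives
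\begin{equation}\label{dvf}
\frac12\partial_vf_\rho(X)=s\Phi(pe_n)+\int_0^\infty\phi'(y)K^\infty\big((y-1)v-\phi(y)e_1\big)\,dy-\int_0^{|\phi(0)|}K(-v+re_1)\,dr.
\end{equation}
To control the last term, let $q(y):=\phi(y)/(y-1)\ge0$ for $y\in[0,1)$. Then $q(0)=|\phi(0)|$, $q(1^-)=0$, and $-q'=(\phi'-q)/(1-y)\le\phi'/(1-y)$. By the homogeneity of $K$,
\begin{align*}
\int_0^{|\phi(0)|}K(-v+re_1)\,dr&=\int_0^1-q'(y)\,K(-v+q(y)e_1)\,dy\\
&\le\int_0^1(1-y)^{1+s}\phi'(y)K\big((y-1)v-\phi(y)e_1\big)\,dy.
\end{align*}
By monotone convergence, the limit of~\eqref{dvf} as $\rho\searrow0$ is therefore at least $s\Phi(pe_n)>0$. This contradicts~\eqref{hopf}.

Hence $h'\le0$ for every nontrivial element of $\mathcal S$. Passing to complements and reflecting $x_1$, we also get $h'\ge0$. So $h$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, 3) and 4)]
Let $x_0\in\Gamma_0$. By Lemmata~\ref{comp} and~\ref{freeze}, every blow-up at $x_0$ is a minimizer whose free surface contains $0$. If it is the intersection of $H$ with a half-space, then it belongs to $\mathcal S$ after a rotation about $e_n$. So it is a Young wedge, by Proposition~\ref{class}. Together with~\eqref{open}, this proves 3) and the closedness of $\Sigma$.

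Let now $G$ be a minimizer of a subcritical model in $H$, and let $d:=n-2-s$. The measures of Lemma~\ref{stab} do not charge $\partial H$. If $n\ge3$, the density theorem \cite[\S3]{Sim} therefore gives $m(B_\rho(x))=o(\rho^d)$ for $\mathcal H^d$-almost every $x\in\partial H$. If $n=2$, this holds for every $x$, since $d<0$. At such points of $\Gamma(G)$, property~\eqref{mono} holds with $Z=\partial H$, and the blow-ups are Young wedges by Proposition~\ref{class}. Thus
\begin{equation}\label{singmodel}
\Sigma(G)=\varnothing\ \text{ if }n=2,\qquad\mathcal H^{n-2-s}(\Sigma(G))=0\ \text{ if }n\ge3.
\end{equation}
If $n=2$, we conclude by~\eqref{persist} with $x_k=x_0$.

For $n\ge3$ we use Federer's argument, see~\cite[Chapter~11]{Giu}. For $d>0$, the Hausdorff content $\mathcal H^d_\infty$ has the same null sets as $\mathcal H^d$. It is upper semicontinuous under Hausdorff convergence of compact sets. Moreover, for any set $S$, we have $\limsup_{r\to0}r^{-d}\mathcal H^d_\infty(S\cap B_r(x))>0$ at $\mathcal H^d$-almost every $x\in S$.

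By~\eqref{persist}, it follows that if $\mathcal H^d(\Sigma)>0$, then at $\mathcal H^d$-almost every point of $\Sigma$ some blow-up $G$ has $\mathcal H^d(\Sigma(G))>0$. For $d=n-2-s$ this contradicts~\eqref{singmodel}.

Finally, let $a_1$ be constant. We use the following consequence of the monotonicity formula \cite[Theorem~1.2 and Lemma~5.1]{DMV}: for the kernel $|z|^{-n-s}$ and $|\mu|<1$, every blow-up at a point of $\partial H$ of a minimizer in $H$ is a cone.

Suppose that $\mathcal H^d(\Sigma)>0$ for some $d>n-3$. Two blow-ups give a minimizing cone with the same property. If this cone is invariant along a subspace $Z\subset\partial H$ of dimension at most $n-3$, we blow up again at a point $x\notin Z$ as above. The new cone has the same property and is invariant along $Z\oplus\R x$. We end with a minimizer whose singular set contains an $(n-2)$-plane, contradicting~\eqref{singmodel}.
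\end{proof}

\section{The optimal exponent and proof of Theorem~\ref{T3}}\label{S7}

We work in flattened coordinates at $x_0$. By Theorem~\ref{T2}, $E=\{x_1<h(\xi)\}$ in a box $(-a,a)\times U$, where $U:=B'_{2\rho}\cap\{\xi_n>0\}$, $|h|\le a/2$ and $h\in C^{1,\alpha}(\overline U)$. Since $\Psi\in C^2$,
\begin{equation}\label{taylor}
K_i(\Psi(y)-\Psi(x))=K_i\big(D\Psi(x)(y-x)\big)+O(|x-y|^{1-n-s_i}),
\end{equation}
and the remainder is locally integrable. For $\xi\in\overline U$ let
$$A_\xi:=D\Psi(h(\xi),\xi),\qquad K_\xi:=K_1\circ A_\xi,\qquad\tau_\xi:=\sigma\int_{\{y_n>1\}}K_2(A_\xi y)\,dy.$$
These depend on $\xi$ in a Lipschitz way.

\emph{Step 1: the equation.} We vary the graph to $h+t\psi$, with $\psi\in C_c^\infty(B'_{3\rho/2})$, and use~\eqref{vol} below. By~\eqref{taylor}, the interaction between the liquid over $\xi$ and the vapor over $\eta$ has derivative
$$-\Delta\psi\int_{\Delta h}^\infty K_\xi(r,z)\,dr+O\big((|\psi(\xi)|+|\psi(\eta)|)\,|z|^{2-n-s}\big)$$
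at $t=0$. The derivatives for small $t$ are dominated by $C|z|^{2-n-s}$, which is integrable on $U\times U$. The potential of the container at $(h(\xi),\xi)$ is $\tau_\xi\xi_n^{-s_2}+O(1)$. Therefore
$$-\iint_{U\times U}\Delta\psi\int_{\Delta h}^\infty K_\xi(r,z)\,dr+\int_U\psi\,\tau_\xi\,\xi_n^{-s_2}=O\Big(\int_U|\psi|\Big).$$

Take $\psi=\psi_0((\cdot-\xi_0)/r)$, with $\psi_0\in C_c^\infty(\R^{n-1})$ fixed, $|\xi_0|\le\rho$ and $r$ small. Replacing $K_\xi$ and $\tau_\xi$ by their values at $\xi_0$ produces an error $O(r^{n-1})$. Let $\ell$ be the tangent affine function to $h$ at $\xi_0$. We subtract the double integral written for $\ell$, which is computed by~\eqref{Hlin}. This gives
\begin{equation}\label{EL}
\iint_{U\times U}\Delta\psi\int_{\Delta\ell}^{\Delta h}K_{\xi_0}(t,z)\,dt+\int_U\psi\,\big(Y(\xi_0)\,\xi_n^{-s}+T(\xi_0)\,\xi_n^{-s_2}\big)=O(r^{n-1}).
\end{equation}
In case 1) of the theorem, $T(\xi):=\tau_\xi\ne0$ and
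$$Y(\xi):=\int_{\{z_n>1\}}\int_\R\sgn\big(t-\nabla h(\xi)\cdot z\big)K_\xi(t,z)\,dt\,dz.$$
In case 2), $T:=0$, and $\tau_\xi$ is added to $Y(\xi)$. In both cases, Young's law says that $Y=0$ on $\{\xi_n=0\}$. Hence, if $\bar\xi$ is the projection of $\xi$ on this hyperplane,
\begin{equation}\label{Ybound}
|Y(\xi)|\le C\big(\xi_n+|\nabla h(\xi)-\nabla h(\bar\xi)|\big).
\end{equation}

\emph{Step 2: sharpness.} In case 1), suppose that $h\in C^{1,\gamma}$ near $0$, with $s-s_2<\gamma<s$. Use~\eqref{EL} with $\xi_0=0$ and $\psi_0\ge0$, $\psi_0(0)>0$. The double integral is $O(r^{n-1+\gamma-s})$, and $Y(0)=0$. The remaining term on the left has exact order $r^{n-1-s_2}$. As $r\searrow0$, this is a contradiction.

\emph{Step 3: regularity.} We argue by blow-up, in the spirit of~\cite{Ser}. Let $\gamma:=s-s_2$ in case 1), and let $\gamma<s$ be arbitrary in case 2). We may assume that $\alpha\le\gamma$. Set $\omega_k(r):=r^\gamma+r^\alpha/k$ and
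$$Q_k:=\sup_{\xi\neq\eta\in U\cap B'_\rho}\big(\rho-\max\{|\xi|,|\eta|\}\big)\,\frac{|\nabla h(\xi)-\nabla h(\eta)|}{\omega_k(|\xi-\eta|)}<\infty.$$
It suffices to show that the nondecreasing sequence $Q_k$ is bounded. Suppose that $Q_k\to\infty$. Choose $\xi^k,\eta^k$ at which at least half of the supremum is reached. Call the two factors $d_k$ and $\Theta_k$, and put $r_k:=|\xi^k-\eta^k|$.

We have $d_k\Theta_k\to\infty$ and $\Theta_k\le Cr_k^{-\gamma}$. Hence $\Theta_k\to\infty$ and $r_k/d_k\to0$. For pairs of points in $B'_{d_k/2}(\xi^k)$, the quotient above is at most $4\Theta_k$. Since $\nabla h$ is bounded and $\Theta_k\omega_k(d_k/2)\to\infty$, it follows that
\begin{equation}\label{growth}
|\nabla h(\xi)-\nabla h(\xi^k)|\le C\Theta_k\,\omega_k(|\xi-\xi^k|)\qquad\text{for all }\xi\in\overline U.
\end{equation}
Let $\ell_k$ be tangent to $h$ at $\xi^k$, and set
$$\e_k:=\Theta_k\omega_k(r_k),\qquad t_k:=\frac{\xi^k_n}{r_k},\qquad u_k(\zeta):=\frac{(h-\ell_k)(\xi^k+r_k\zeta)}{r_k\e_k}.$$
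Along a subsequence, $\xi^k\to\xi^*$ and $t_k\to t\in[0,\infty]$. Moreover, $u_k\to u$ locally in $C^1$ up to the boundary of $\{\zeta_n>-t\}$, and $|\nabla u_k|\le C(1+|\zeta|)^\gamma$. The limit is not affine, since $\nabla u(0)=0$ and $|\nabla u|=1$ at some point.

Divide~\eqref{EL}, with $\xi_0=\xi^k$ and $r=r_k$, by $r_k^{n-1-s}\e_k$. The double integral converges to $\mathcal B(u,\psi_0)$, with kernel $\mathsf k(z)=K_{\xi^*}(\nabla h(\xi^*)\cdot z,z)$. Since $\e_k\ge\Theta_kr_k^\gamma$, the right side and the term with $T$ are $O(1/\Theta_k)$. The remaining term is
$$y_k\int_{\{\zeta_n>-t_k\}}\psi_0\,(t_k+\zeta_n)^{-s}\,d\zeta,\qquad y_k:=\frac{Y(\xi^k)}{\e_k}.$$
By~\eqref{Ybound} and~\eqref{growth}, $|y_k|\le C(1+t_k)^\gamma$. If $t=\infty$, this term tends to zero because $\gamma<s$. If $t<\infty$, its limit along a subsequence is removed by adding a multiple of $\zeta_n$ to $u$, thanks to~\eqref{Baff}. In both cases, Proposition~\ref{liou} shows that $u$ is affine, a contradiction.\qed

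\appendix

\section{Removing the volume constraint and proof of Lemma~\ref{freeze}}\label{APP}

We first show, by the usual volume-fixing variations, that there are $C,r_0>0$ such that
\begin{equation}\label{vol}
\mathcal C(E)\le\mathcal C(F)+C\big||F|-|E|\big|
\end{equation}
whenever $F\subset\Omega$ and $F\triangle E$ lies in a ball of radius $r_0$.

Since $\Omega$ is connected and $n\ge2$, the set $M\cap\Omega$ contains two points. Take balls $B^1,B^2\Subset\Omega$ around them, with disjoint closures, and vector fields $T_j\in C_c^\infty(B^j;\R^n)$ with $\int_E\operatorname{div}T_j=1$. If $r_0$ is small, $F\triangle E$ misses one ball $B^j$. Then $F_t:=({\rm Id}+tT_j)(F)$ has volume $|E|$ for some $|t|\le C||F|-|E||$.

We may assume that $\mathcal C(F)\le\mathcal C(E)$, so that $I_{K_1}(F,\Omega\setminus F)\le C$. The function $\sigma\int_{\Omega^c}K_2(\cdot-y)\,dy+g$ is Lipschitz in $B^j$. So a change of variables and~\eqref{ker} give $\mathcal C(F_t)\le\mathcal C(F)+C|t|$. This proves~\eqref{vol}.

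We now prove i). Below, $\omega$ denotes a modulus of continuity which may change from line to line. The map $\Psi$ preserves volume and $D\Psi(0)={\rm Id}$. Hence, for $x,y\in B_{\sqrt\rho}$,
$$\big|K_i(\Psi(x)-\Psi(y))-K_i^*(x-y)\big|\le\omega(\rho)K_i^*(x-y).$$
Let $B\subset B_\rho$ be a ball of radius $r$. The interactions of order $s$ between $B$ and $B_{\sqrt\rho}^c$ are at most $C\rho^{-s/2}r^n\le C\rho^{s/2}r^{n-s}$. Splitting the integral over $\Omega^c$ in the same way, we obtain, for $x\in B_\rho\cap H$,
$$\int_{\Omega^c}K_2(\Psi(x)-y)\,dy=x_n^{-s_2}\Big(\int_{\{z_n>1\}}K_2^*+O(\omega(\rho))\Big).$$
By the definition of $\mu(x_0)$, the flattened potential $\widetilde V(x):=\sigma\int_{\Omega^c}K_2(\Psi(x)-y)\,dy+g(\Psi(x))$ satisfies $|\widetilde V-V|\le\omega(\rho)x_n^{-s}$ in $B_\rho\cap H$. Also, $\int_{B\cap H}x_n^{-s}\le Cr^{n-s}$.

Thus~\eqref{vol} gives, for the flattened droplet $\widetilde E$ and any competitor $F$ in $B$,
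$$\F(\widetilde E;B)\le\F(F;B)+\omega(\rho)\big(P(\widetilde E;B)+P(F;B)+r^{n-s}\big).$$
Taking $F=\widetilde E\cup(B\cap H)$, we get $P(\widetilde E;B)\le Cr^{n-s}$ for small $\rho$. For general $F$ we may assume that $\F(F;B)\le\F(\widetilde E;B)$, and then $P(F;B)\le Cr^{n-s}$ as well. This proves i).

In case ii) we have $\widetilde V\le V+\omega(\rho)x_n^{-s}$ for small $\rho$, which suffices when $F\supset\widetilde E$. In case iii) no flattening is needed. The potential and the interactions with $\Omega^c$ contribute at most $Cd^{-s}r^n\le C(\rho/d)^sr^{n-s}$. Finally, under the assumptions of Theorem~\ref{T2}, every modulus in the proofs of i) and iii) is a positive power of $\rho$, with exponent depending only on $s_1$, $s_2$ and $\beta$.\qed

\end{document}
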